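\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\F}{{\bf F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\title[Higher main theorems for $C_p$]{Higher Main Theorems for the modular vector invariants of $C_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study all the syzygies of the ring $\F[m\,V_2]^{C_p}$ in characteristic $p$. For $p=2$, Campbell and Wehlau found the minimal relations among its generators. We construct the entire minimal free resolution. Its $h$-th Betti number, for $h\ge1$, is
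$$
 h\binom{w+1}{h+1}+\sum_{n=1}^{h}\binom{w}{h-n}\sum_{k\ge n+2}\binom mk,\qquad w=2^m-m-1\,.
$$
For odd $p$ we give a closed formula for the multigraded Betti numbers. It holds in homological degree $h$ for all $m$ when $p>2h$, and in all homological degrees when $p\ge 2m-2$. Finally, for the vector invariants of any two-dimensional modular representation of a finite $p$-group, we determine the largest degree of an $h$-th syzygy for every $h$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\F$ of characteristic $p$ and an integer $m\ge2$. A generator $\sigma$ of the cyclic group $C_p$ acts on
$$
 A=\F[m\,V_2]=\F[x_1,y_1,\dots,x_m,y_m]
$$
by $\sigma(x_j)=x_j$ and $\sigma(y_j)=y_j+x_j$. Write $S$ for the ring of invariants and $\tr=\sum_{i=0}^{p-1}\sigma^i$ for the transfer.

Generators for $S$ were conjectured by Richman \cite{Ri}, who settled the case $p=2$. Campbell and Hughes \cite{CH} proved the conjecture, and Shank and Wehlau \cite{SW} showed that
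\begin{gather*}
 x_j,\qquad N_j=y_j^p-x_j^{p-1}y_j,\qquad u_{jk}=x_jy_k-x_ky_j\quad(j<k),\\
 \tr(y^\alpha)\quad\text{with } 0\le\alpha_j\le p-1 \text{ and } |\alpha|>2(p-1)
\end{gather*}
is a minimal generating set; see also \cite{CSW}. Let $\pi:Q\to S$ be the corresponding surjection from a polynomial ring, and let $\beta_h=\dim\Tor_h^Q(S,\F)$. Campbell and Wehlau \cite{CW} proved a second main theorem for $p=2$: they gave minimal generators for $\ker\pi$, and so computed $\beta_1$. By \emph{higher main theorems} we mean descriptions, valid for all $m$, of the later terms of the minimal free resolution of $S$ over $Q$. We know of no earlier result of this kind for $S$.

For $p=2$ we give the whole resolution, with explicit bases and differentials (Theorem~\ref{two}). Its first step is the theorem of \cite{CW}. Since trivial summands only add free variables, this covers every representation of $C_2$ in characteristic $2$.

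For odd $p$, let $w$ be the number of transfers in the list above. We show that
\begin{equation}\label{total}
 \beta_h=h\binom{w+1}{h+1}+\sum_{k=1}^h\binom{w}{h-k}\,b_k\qquad(h\ge1),
\end{equation}
where the $b_k$ are the Betti numbers of $S$ over the polynomial ring on the $x_j$, $N_j$ and $u_{jk}$. Theorem~\ref{odd} expresses the multigraded form of $b_h$ in terms of Schur functions whenever
$$
 p>2h\qquad\text{or}\qquad p\ge 2m-2\,.
$$
Thus for each $h$, and also for each $m$, only finitely many primes are left out. For those odd primes we do not obtain a complete formula. We compute $b_h$ in all degrees above $(h+2)(p+1)$, which reduces the problem for all $m$ to a single value of $m$. One obstacle to going further is that the syzygies of the Grassmannian $\mathrm{Gr}(2,m+1)$ enter the calculation, and these can depend on the characteristic \cite{Ku}.

Degree bounds for higher syzygies are due to Derksen \cite{De} and to Chardin and Symonds \cite{CS} in the non-modular case, and to Symonds \cite{Sy} in general. Harris and Wehlau \cite{HW} found Betti numbers for some small non-modular representations of cyclic groups, and Derksen and Pevzner \cite{DPe} study syzygies of the transfer ideal of a symmetric group. For $S$ we find the top degrees exactly, with no restriction on $p$ or $h$. If $m\ge3$ and the generators other than the $x_j$ and $N_j$ have degrees $d_1\ge\dots\ge d_c$, then the largest degree of a minimal $h$-th syzygy is
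$$
 m(p-1)+d_1+\dots+d_{\min(h,c)}\qquad(1\le h\le c+m-2)\,.
$$
Theorem~\ref{degrees} proves this for every $p$-group acting on a plane. For $C_p$, the length $c+m-2$ of the resolution was already known from the depth formula of Ellingsrud and Skjelbred \cite{ES}.

The periodic complex formed by $\sigma-1$ and $\tr$ is a standard tool, used for example in \cite{ES}. Separating small from projective summands of tensor products is the method of \cite{CSW}. It also underlies the work of Raedschelders, \v Spenko and Van den Bergh \cite{RSV} on Frobenius summands of $\mathrm{Gr}(2,n)$. In Section~\ref{s:odd} we use the geometric technique of Kempf, Lascoux and Weyman \cite{We}, in the form applied to Pfaffians by J\'ozefiak, Pragacz and Weyman \cite{JPW}.

\section{Preliminaries}

In this section and in Section~\ref{s:deg}, $G$ is any additive subgroup of $\F$ of finite order $q>1$, and $g\in G$ acts on $A$ by $y_j\mapsto y_j+gx_j$. Every faithful two-dimensional representation of a nontrivial finite $p$-group over $\F$ has this form. Elsewhere $G=\F_p=C_p$. We put $S=A^G$ and $N_j=\prod_{g\in G}(y_j+gx_j)$, and $\tr$ is the sum over $G$.

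Let $A'$ be the span of the monomials in which each $y_j$ has exponent less than $q$. Division by the $N_j$ gives
$$
 A=\F[N]\otimes A',\qquad S=\F[N]\otimes A'^{\,G}\,.
$$
The logarithmic derivative of the additive polynomial $\prod_g(y+g)$ shows that $\sum_g g^k$ is zero for $k<q-1$ and nonzero for $k=q-1$. Hence $\tr$ raises the $x$-degree, that is, the total degree in the $x_j$, by at least $q-1$.

\subsection{Notation}
Everything is graded by $\N^m$, with $x_j$ and $y_j$ in degree the $j$-th unit vector. Let $E_a$ be the space of polynomials of degree at most $a$ in one variable $y$. Setting all $x_j=1$ identifies $A_\alpha$ with $E_{\alpha_1}\otimes\dots\otimes E_{\alpha_m}$. The module $E_{q-1}$ is the space of functions on $G$, so $A'_\alpha$ is $\F G$-free as soon as some $\alpha_j\ge q-1$.

Minimal generating sets of $S$ are taken to be multihomogeneous and to contain the $x_j$ and $N_j$. If $Q'$ is the polynomial ring on some of the generators, then $K(Q';-)$ denotes the Koszul complex on its variables, and
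$$
 \cP_{Q'}=\sum_{h,\alpha}\dim\Tor^{Q'}_h(S,\F)_\alpha\,t^hz^\alpha\,.
$$

\begin{lemma}\label{koszulA}
Suppose that the variables of $Q'$ include the $x_j$ and $N_j$, and let $W$ be the span of the others. Then $S_+\subset(x,N)A$, and $K(Q';A)$ projects quasi-isomorphically onto $A/(x,N)\otimes\bigwedge W$ with zero differential.
\end{lemma}

\begin{proof}
Suppose that $f\in A'^{\,G}_\alpha$ involves the monomial $y^\alpha$, with $\alpha_j>0$. Set $x_j=1$, and set $x_k=0$, $y_k=1$ for $k\ne j$. The result is a polynomial in $y_j$ of degree $\alpha_j<q$ which is invariant under $q$ translations. This is impossible, so $S_+\subset(x,N)A$. The second assertion follows because $x,N$ is a regular sequence in $A$.
\end{proof}

\begin{proposition}\label{transfers}
Let $Q'$ be as in Lemma~\ref{koszulA}, and obtain $Q''$ by adjoining a further minimal generator of the form $\tr(f)$, of multidegree $\alpha$. Then
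$$
 \cP_{Q''}-1-t^{-1}=(1+tz^\alpha)(\cP_{Q'}-1-t^{-1})\,.
$$
\end{proposition}

\begin{proof}
The generators are linearly independent modulo $S_+^2$, so every cycle of $K(Q';S)$ of positive internal degree has its coefficients in $S_+$. By Lemma~\ref{koszulA} it becomes a boundary in $K(Q';A)$. Multiplication by $\tr(f)$ is the composite of $S\subset A$ with the $S$-linear map $f'\mapsto\tr(ff')$. It therefore kills $\Tor^{Q'}(S,\F)$ in positive internal degree. It does not kill the class of $1$, by minimality. The long exact sequence of Koszul homology gives $\cP_{Q''}=(\cP_{Q'}-z^\alpha)+tz^\alpha(\cP_{Q'}-1)$, as required.
\end{proof}

\section{The minimal free resolution for $p=2$}

Here $p=2$ and $R=\F[x,N]$. The ring $A$ is $R$-free on the monomials $y^I$, for $I\subset\{1,\dots,m\}$. As in \cite{CW}, we take $Q=R[T_I\mid |I|\ge2]$ with $\pi(T_I)=\tr(y^I)$. There are $w=2^m-m-1$ such variables. Put $T_{\{j\}}=x_j$ and $T_\emptyset=0$, and let $\mathfrak n\subset Q$ be the ideal generated by all the $T_I$. Richman's theorem gives $S=\F[N]\oplus\tr(A)$, and $\ker\pi\subset\mathfrak n$. Fix any total order $\preceq$ on the subsets of $\{1,\dots,m\}$.

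Let $\sigma$ act on $Q\otimes_RA$ through $A$. Form an algebra $D$ by adjoining central exterior variables $e_I$ for $|I|\ge2$, and a unit $\zeta$ with $\zeta f=\sigma(f)\zeta$. Both $e_I$ and $\zeta$ have homological degree $1$. Their multidegrees are that of $y^I$ and $0$, respectively.

Let $\partial$ be the sum of the Koszul derivation $e_I\mapsto T_I+\tr(y^I)$ and the inner derivation $[\zeta^{-1},-]$. These commute and have square zero, so $\partial^2=0$. For a set $\cS$ of subsets of size at least $2$, write $e_\cS=\prod_{I\in\cS}e_I$. On the $Q$-basis $e_\cS y^L\zeta^n$ we have
\begin{equation}\label{diff}
 \partial(e_\cS y^L\zeta^n)=\sum_{I\in\cS}e_{\cS\setminus\{I\}}\bigl(T_I+\tr(y^I)\bigr)y^L\zeta^n+e_\cS\tr(y^L)\zeta^{n-1}\,.
\end{equation}
All entries of this matrix lie in $Q_+$. Let $D^+$ be the quotient of $D$ by the subcomplex spanned by the basis elements with $n<0$.

Define
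$$
 \epsilon_I=e_I+y^I\zeta\quad(|I|\ge2),\qquad \epsilon_{\{j\}}=y_j\zeta\,.
$$
Then $\partial\epsilon_I=T_I$. For a set $\mathcal U$ of nonempty subsets, let $\epsilon_{\mathcal U}$ be the product of the $\epsilon_I$, $I\in\mathcal U$, in increasing order. Since the $T_I$ are central,
\begin{equation}\label{eps}
 \partial(\epsilon_{\mathcal U}\zeta^k)=\sum_{I\in\mathcal U}T_I\,\epsilon_{\mathcal U\setminus\{I\}}\zeta^k\,.
\end{equation}
So the $\epsilon_{\mathcal U}\zeta^k$ with $k\ge-1$ span a subcomplex $\mathcal L$ of $D^+$.

Call $e_\cS y^L\zeta^n$ \emph{admissible} if $0\le n\le|L|-2$ and, in case $n=0$, also $L\preceq I$ for some $I\in\cS$.

\begin{lemma}\label{basis}
The admissible elements, together with the $\epsilon_{\mathcal U}\zeta^k$ for $k\ge-1$ and $(\mathcal U,k)\ne(\emptyset,-1)$, form a $Q$-basis of $D^+$.
\end{lemma}

\begin{proof}
By Nakayama's lemma we may work modulo $Q_+$, where $D$ becomes commutative. We consider the terms with the lowest power of $\zeta$. Let $\mathcal U$ consist of $\cS$ and the singletons contained in a set $L$.

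Unless $L=\emptyset$ and $k=-1$, the lowest term of $\epsilon_{\mathcal U}\zeta^k$ is $e_\cS y^L\zeta^{|L|+k}$. This gives each basis element with $n\ge\max(0,|L|-1)$ exactly once.

If $L=\emptyset$ and $k=-1$, the lowest part in $D^+$ is $\sum_{I\in\cS}e_{\cS\setminus\{I\}}y^I$. The term with $I=\max\cS$ is not admissible, and all the others are. Each non-admissible basis element with $n=0$ and $|L|\ge2$ arises in this way exactly once.
\end{proof}

\begin{theorem}[All the main theorems for $C_2$]\label{two}
Put $F_0=Q$ and $F_h=(D^+/\mathcal L)_h$ for $h\ge1$. Let $F_h\to F_{h-1}$ be given by \eqref{diff}, followed when $h=1$ by the $Q$-linear map $y^J\mapsto T_J$. Then $F$ is the minimal free resolution of $S$ over $Q$. The admissible elements with $|\cS|+n=h$ form a basis of $F_h$. In particular, for $h\ge1$,
$$
 \beta_h=h\binom{w+1}{h+1}+\sum_{n=1}^{h}\binom{w}{h-n}\sum_{k\ge n+2}\binom mk\,.
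$$
\end{theorem}

\begin{proof}
The $T_I+\tr(y^I)$ with $|I|\ge2$ form a regular sequence in $Q\otimes_RA$ with quotient $A$. Hence $D^+$ is quasi-isomorphic to $\cdots\xrightarrow{\tr}A\xrightarrow{\tr}A$. Therefore $H_0(D^+)=A/\tr(A)$, and $H_k(D^+)=S/\tr(A)=\F[N]\zeta^k$ for $k\ge1$.

By \eqref{eps} and Lemma~\ref{basis}, $\mathcal L$ is a direct sum of complexes indexed by $k\ge-1$. For $k\ge0$ the summand is the Koszul complex of $\mathfrak n$, with homology $\F[N]\zeta^k$. For $k=-1$ it is that complex without its last term. Its homology is $\mathfrak n$, in degree $0$, with $T_I$ represented by $y^I$.

Thus $H_k(\mathcal L)\to H_k(D^+)$ is bijective for $k\ge1$. In degree $0$ we have the map $\mathfrak n\oplus\F[N]\to A/\tr(A)$. It is injective on $\F[N]$, with cokernel $A/S\cong\tr(A)$, and the induced map $\mathfrak n\to\tr(A)$ is the surjection $\pi$. So the only homology of $D^+/\mathcal L$ is $H_1\cong\ker\pi$, and this isomorphism is induced by the stated map $F_1\to Q$. By Lemma~\ref{basis}, $D^+/\mathcal L$ is free on the admissible elements, none of which has homological degree $0$. Hence $F$ is a resolution, and it is minimal by \eqref{diff}.

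The number of admissible elements of $F_h$ with $n=0$ is $w\binom wh-\binom w{h+1}=h\binom{w+1}{h+1}$. Those with $n\ge1$ give the double sum.
\end{proof}

\begin{remark}
In $F_1$, the element $y^L\zeta$ with $|L|\ge3$ maps to the relation of type~I of \cite{CW} attached to $L$. The element $e_Iy^L$ with $L\preceq I$ maps to a relation that rewrites $T_IT_L$.
\end{remark}

\section{A complex of covariants}\label{s:cov}

In this section and the next, $p$ is odd and $G=C_p$. Let $B$ be the polynomial ring on variables corresponding to the $x_j$ and $u_{jk}$, each of $x$-degree $1$. Let $M_n$ be the $B$-module of those $f\in A$ for which $f(x,y+sx)$ has degree at most $n$ in $s$. Thus $M_n=0$ for $n<0$. The \emph{weight} of a monomial $x^\beta y^\gamma$ is $|\beta|-|\gamma|$.

\begin{lemma}\label{Mn}
Let $n\ge0$.
\begin{itemize}
\item[(a)] $M_n$ is spanned by products of $x_j$'s, $u_{jk}$'s and at most $n$ of the $y_j$'s.
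\item[(b)] $\dim(M_n)_\alpha$ is the number of monomials in $A_\alpha$ with weight in $[-n,n+1]$.
\item[(c)] $\Tor_h^B(M_n,\F)$ lies in $x$-degrees at most $2h$, and hence in total degrees at most $n+4h$.
\end{itemize}
\end{lemma}

\begin{proof}
Introduce a further vector $(x_\infty,y_\infty)$. The map $f\mapsto x_\infty^nf(x,y-xy_\infty/x_\infty)$ identifies $M_n$ with the part of degree $n$ in that vector of the ring of invariants of $m+1$ vectors under all substitutions $y\mapsto y+sx$. By Roberts' isomorphism this is the ring of $\mathrm{SL}_2$-invariants of $m+2$ vectors. In every characteristic it is the Pl\"ucker ring of $\mathrm{Gr}(2,m+2)$, with its basis of standard monomials \cite{DP}. This gives (a).

It also allows us to check (b) in characteristic $0$. There the dimension is the number of irreducible summands of $A_\alpha\otimes E_n$, which is the sum of the dimensions of its weight spaces of weights $0$ and $1$.

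The Pl\"ucker ideal has a quadratic Gr\"obner basis \cite[Ch.~14]{MS}. So $M_n$ degenerates to a direct sum of quotients of $B$ by ideals generated by monomials of degree at most $2$. Taylor's resolution now gives (c).
\end{proof}

For $i\in\mathbb Z$ put
$$
 (n_i,\delta_i)=\begin{cases}(ip,\ \sigma-1)&\text{if $i$ is even,}\\ (ip+p-2,\ \tr)&\text{if $i$ is odd.}\end{cases}
$$
For a $G$-module $X$, let $\widehat H_i(X)=\ker\delta_i/\operatorname{im}\delta_{i+1}$.

If $p\mid n$ then $(\sigma-1)M_n\subset M_{n-2}$. Also $\tr(M_{n+2p-2})\subset M_n$, because $\tr$ lowers the degree in $s$ by at least $p-1$ and produces a polynomial in $s^p-s$. So for each $l\in\mathbb Z$ we have a complex $C^l$ with terms $C^l_i=M_{n_i+lp}$ and maps $\delta_i$.

\begin{proposition}\label{truncation}
Let $\kappa=\sum_j\lfloor\alpha_j/p\rfloor$. Then $H_i(C^l)_\alpha=0$ if $i+l<\kappa$, and $H_i(C^l)_\alpha\to\widehat H_i(A_\alpha)$ is bijective if $i+l\ge\kappa$.
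\end{proposition}

\begin{proof}
We treat all $m\ge1$ together. The definition of $C^l$ makes sense for any rational module over the additive group, and it commutes with direct sums.

\emph{Step 1: if $\alpha_1=kp-1$, then $C^l_\alpha$ is exact.} We have $E_{kp-1}=E_{p-1}\otimes\langle1,y^p,\dots,y^{(k-1)p}\rangle$. So $A_\alpha=E_{p-1}\otimes Y$ for some module $Y$, and $A_\alpha$ is $\F G$-free.

Let $i$ be even, let $n=(i+l)p$, and let $f\in(M_n)_\alpha$ be invariant. View $f$ as a polynomial $f(y)$ of degree less than $p$ with coefficients in $Y$. An invariant is determined by its value at $0$, so $f=\tr\bigl((1-y^{p-1})\otimes f(0)\bigr)$. The translate of $f(0)$ by $s$ is obtained from the translate of $f$ by putting $y=-s$ in the first factor. It therefore has degree at most $n+p-1$ in $s$. Hence $(1-y^{p-1})\otimes f(0)\in M_{n+2p-2}$, which proves exactness in even degrees.

For a large even integer $i_0$, Lemma~\ref{Mn}(b) shows that $\sum_{i\le i_0}(-1)^i\dim(C^l_i)_\alpha$ counts the monomials of $A_\alpha$ of weight congruent to $lp$ or $lp+1$ modulo $2p$. As the exponent of $x_1$ runs from $0$ to $kp-1$, the weight runs $k$ times through the residues modulo $2p$ of one parity. The count is therefore $\dim A_\alpha/p$, which is the rank of $\delta_{i_0+1}$. Thus $\sum_{i\le i_0}(-1)^i\dim H_i(C^l)_\alpha=0$, and the odd homology vanishes too.

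\emph{Step 2: $\kappa=0$.} For $a\le p-1$, the module $E_a$ is a summand of $E_1^{\otimes a}$. For $1\le a\le p-2$ we have $E_a\otimes E_1\cong E_{a+1}\oplus E_{a-1}$. Hence $A_\alpha$ is a summand of a sum of modules $E_a$ with $a\le p-2$ and modules $E_{p-1}\otimes E_1^{\otimes k}$. Step 1 handles the latter. For $E_a$ with $a\le p-2$, the term $C^l_i$ is $0$, $\ker\delta_i$ or $E_a$ according as $i+l$ is negative, zero or positive. The assertion follows.

\emph{Step 3: $\kappa>0$.} By Step 1 we may assume that $\alpha=(a+b,\gamma)$ with $a=kp-1$, $k\ge1$ and $1\le b\le p-1$. Identifying the first two vectors gives an exact sequence
$$
 0\to A_{(a-1,b-1,\gamma)}\xrightarrow{u_{12}}A_{(a,b,\gamma)}\to A_{(a+b,\gamma)}\to0\,.
$$
It remains exact on each $M_n$, by Lemma~\ref{Mn}(a) and because multiplication by $u_{12}$ preserves the degree in $s$. Step 1 applies to the middle term, so the connecting maps are isomorphisms, both for $H_*(C^l)$ and for $\widehat H_*$. The left term has $\kappa-1$ in place of $\kappa$, and induction finishes the proof.
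\end{proof}

Let $\Lambda$ be the exterior algebra underlying the Koszul complex on $N_1,\dots,N_m$. For $i,k\ge0$ put
$$
 \mathbf K_{i,k}=\Lambda^k\otimes M_{n_i-kp},\qquad
 \mathbf T_{i,k}=\begin{cases}\Lambda^k\otimes A&(i\ge1),\\ \Lambda^k\otimes S&(i=0).\end{cases}
$$
Since $N_jM_n\subset M_{n+p}$, the maps $\delta_i$ and the Koszul differential make $\mathbf K\subset\mathbf T$ double complexes of $B$-modules. We call $i$ the \emph{column}. Note that $\mathbf K_{i,k}=0$ for $k>i$.

\begin{theorem}\label{qis}
The inclusion $\mathbf K\subset\mathbf T$ is a quasi-isomorphism of total complexes.
\end{theorem}

\begin{proof}
Take homology with respect to the $\delta_i$ first. For $\mathbf T$ we get $\Lambda^k\otimes\F[N]\otimes\widehat H_i(A')$. The space $\widehat H_i(A')$ lies in multidegrees with all entries less than $p$. So by Proposition~\ref{truncation}, for $\mathbf K$ we get the subspace $\Lambda^k\otimes\F[N]_{\le i-k}\otimes\widehat H_i(A')$, where the subscript refers to the degree in the $N_j$. For fixed $i\ge0$, we are now comparing the Koszul complex of $\F[N]$ with the sum of its strands of degree at most $i$. Both have homology $\F$.
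\end{proof}

\section{Higher main theorems for odd $p$}\label{s:odd}

Let $Q'=B[N]$. For a finite sequence of integers $\gamma$, let $s_\gamma$ be the Jacobi--Trudi determinant in the $m+1$ variables $1,z_1,\dots,z_m$. Let $\varepsilon_k$ be the $k$-th elementary symmetric function of $z_1^p,\dots,z_m^p$. Put
\begin{gather*}
 \Theta=\prod_{j<k}(1+tz_jz_k)\prod_j(1+z_j+\dots+z_j^{p-1}),\\
 \Phi_n=\sum_\lambda t^{|\lambda|/2}s_{(n,\lambda)},\qquad
 \Gamma_r=\sum_\mu t^{|\mu|/2-r}s_\mu\,.
\end{gather*}
Here, in Frobenius notation, $\lambda$ runs over all partitions $(a_1,a_2,\ldots\mid a_1+1,a_2+1,\ldots)$ with at most $m$ parts, including the empty one. The partition $\mu$ runs over all $(a_1,\dots,a_r\mid a_1+3,\dots,a_r+3)$, so $\Gamma_0=1$. Define
\begin{align*}
 \Psi={}&\sum_{r\ge0}\Gamma_r+\sum_{i=1}^{m-1}t^{i-1}\Bigl(\Theta-\sum_{k=0}^i(-1)^k\varepsilon_k\Phi_{n_i-kp}\Bigr)\\
 &+\sum_{l\ge2\text{ even}}\varepsilon_l\,t^{2l}\sum_{r\ge l+2}\bigl(1-(-t)^{r-l-1}\bigr)\Gamma_r\\
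 &+\sum_{l\ge2\text{ even}}\varepsilon_l\,t^{2l-3}\sum_{0\le r\le l-3}\bigl(1-(-t)^{r+2-l}\bigr)\Gamma_r\,.
\end{align*}

We work on $\mathbb P^m$, with coordinates $y_0,\dots,y_m$, where $y_0$ has multidegree $0$. Let $\cR$ be the kernel of the map $\bigoplus_{j=0}^m\cO x_j\to\cO(1)$, $x_j\mapsto y_j$. Put $\cF_d=\bigwedge^d(\bigwedge^2\cR)$.

The sections $x_jy_k-x_ky_j$ give an exact sequence $0\to\bigwedge^2\cR\to B_1\otimes\cO\to\cR(1)\to0$. Hence the part of $x$-degree $d$ of $K(B;\Sym(\cR(1)))$ is a right resolution of $\cF_d$. Setting $y_0=1$ and $x_0=0$ identifies the sections of $\Sym(\cR(1))$ over the chart $y_0\ne0$ with $A$.

For $n\ge0$, Kempf's theorem says that $\Sym^a(\cR(1))(n)$ has no higher cohomology. Its global sections form the Schur module of shape $(a+n,a)$. By Lemma~\ref{Mn}(a) they restrict to the part of $x$-degree $a$ of $M_n$. Thus
\begin{equation}\label{geom}
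 \Tor^B_{d-r}(M_n,\F)\text{ in $x$-degree $d$ is }H^r(\cF_d(n))\qquad(n\ge0).
\end{equation}
The character of $\cF_d$ is the sum of the Schur functions of $\cR$ indexed by the $\lambda$ above with $|\lambda|=2d$ \cite[\S2.3]{We}. So $\Phi_n=\sum_dt^d\chi(\cF_d(n))$, where $\chi$ is the multigraded Euler characteristic.

\begin{lemma}\label{bott}
Suppose that $d<p$ or $p\ge2m-2$.
\begin{itemize}
\item[(a)] $H^r(\cF_d(n))=0$ if $r>0$ and $n\ge p-2$.
\item[(b)] The character of $H^r(\cF_d)$ is the coefficient of $t^{d-r}$ in $\Gamma_r$. It is zero if $r\ge p$.
\item[(c)] $H^{r+2}(\cF_d(-2))$ has the same character as $H^r(\cF_{d-1})$, for all $r\in\mathbb Z$.
\item[(d)] $H^r(\cF_d(n))=0$ if $r<\min(m,-n)$.
\end{itemize}
\end{lemma}

\begin{proof}
The $\mathrm{GL}_m$-module $\bigwedge^d(\bigwedge^2\F^m)$ is tilting. If $d<p$, it is a summand of $(\bigwedge^2\F^m)^{\otimes d}$. If $p\ge2m-2$, its weights have entries in $[0,m-1]$, so its dominant weights lie in the closure of the lowest alcove. It is then a direct sum of simple Weyl modules \cite[II.5.6]{Ja}.

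Hence $\cF_d$ is a summand of a sum of tensor products of exterior powers of $\cR$ \cite{Do}. Each $\bigwedge^a\cR$ has a right resolution whose $k$-th term is a sum of copies of $\cO(k)$, and so does each such tensor product. This gives (d).

Also, $\cF_d$ is filtered by the Schur bundles of $\cR$ for the $\lambda$ with $|\lambda|=2d$. These satisfy $\lambda_1\le\min(d,m-1)<p$. Recall that $H^r(\nu)\cong H^{r+1}(s_\xi\cdot\nu)$ on the flag variety when $\xi$ is a simple root and $0\le\langle\nu,\xi^\vee\rangle\le p-1$, and that all cohomology vanishes when $\langle\nu,\xi^\vee\rangle=-1$ \cite[II.5.4]{Ja}. For $n\ge-2$, every reflection in Bott's algorithm for the weight $(n,\lambda)$ is of this kind. So each factor of $\cF_d(n)$ has the same cohomology characters as in characteristic $0$. The filtration bounds $H^r(\cF_d(n))$ above by its value in characteristic $0$, and semicontinuity bounds it below by the same value.

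It remains to apply Bott's algorithm. For $n\ge p-2$ we have $\lambda_1\le n+1$, giving (a). Let $\lambda=(a_1,\dots,a_r\mid a_1+1,\dots,a_r+1)$. For $n=0$ it contributes exactly when $r=0$ or $a_r\ge1$. It then gives the partition $(a_k-1\mid a_k+2)_{k\le r}$ in cohomological degree $r\le\lambda_1$. For $n=-2$ it contributes exactly when $r\ge1$ and $a_r=0$. It then gives $(a_k-1\mid a_k+2)_{k<r}$ in degree $r+1$. This proves (b) and (c).
\end{proof}

Let $\mathbf T_0=\Lambda\otimes S$ be column $0$ of $\mathbf T$, so that $K(B;\mathbf T_0)=K(Q';S)$. Let $\mathbf Y$ be the mapping cone of $\mathbf K\to\mathbf T/\mathbf T_0$, shifted so that $\mathbf K_{i,k}$ has degree $i+k$ and $\mathbf T_{i,k}$ has degree $i+k-1$. By Theorem~\ref{qis}, $\mathbf Y$ is quasi-isomorphic to $\mathbf T_0$. Therefore
$$
 \Tor^{Q'}(S,\F)=H(K(B;\mathbf Y),\partial)\,.
$$
Give $\Lambda$ the $x$-degree $0$, and write $\partial=\partial_0+\partial'$. Here $\partial_0$ preserves the column and the $x$-degree. It is obtained by omitting the $\delta_i$ and replacing each $N_j$ by $y_j^p$.

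The $\partial_0$-homology of column $0$ is $\Tor^B(M_0,\F)$. For $i\ge1$, let $\mathbb H(i,d,\rho)$ be the $\partial_0$-homology of column $i$ in $x$-degree $d$ and homological degree $i-1+d-\rho$.

\begin{proposition}\label{columns}
If $i\ge m$, all the $\mathbb H(i,d,\rho)$ vanish. Suppose that $1\le i<p$, and that $d<p$ or $p\ge2m-2$. Then for $\rho\ne0$ the character of $\mathbb H(i,d,\rho)$ is
$$
 \begin{cases}
 \varepsilon_i\operatorname{ch}H^{\rho+i+1}(\cF_d)&\text{if $i$ is even and $\rho>0$,}\\
 \varepsilon_{i+1}\operatorname{ch}H^{\rho+i-1}(\cF_{d-1})&\text{if $i$ is odd and $\rho<0$,}\\
 0&\text{otherwise.}
 \end{cases}
$$
Moreover, $\sum_\rho(-1)^\rho\operatorname{ch}\mathbb H(i,d,\rho)$ is the coefficient of $t^d$ in $\Theta-\sum_{k=0}^i(-1)^k\varepsilon_k\Phi_{n_i-kp}$.
\end{proposition}

\begin{proof}
Let $Z\subset\mathbb P^m$ be defined by $y_1^p,\dots,y_m^p$. By the discussion leading to \eqref{geom}, $\mathbb H(i,d,\rho)$ is the $\rho$-th hypercohomology of $\cF_d$ tensored with
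\begin{equation}\label{head}
 \Lambda^i\otimes\cO(n_i-ip)\to\dots\to\Lambda^1\otimes\cO(n_i-p)\to\cO(n_i)\to\cO_Z\,,
\end{equation}
where $\cO_Z$ is in degree $0$. This gives the alternating sum.

By Lemma~\ref{bott}(a), the only term of \eqref{head} that can contribute in a degree $\rho>0$ is the leftmost one, when $i$ is even. That term is $\Lambda^i\otimes\cO$, in degree $-i-1$. This settles the case $\rho>0$.

The full Koszul complex resolves $\cO_Z$. So \eqref{head} is quasi-isomorphic to the complex with $\Lambda^k\otimes\cO(n_i-kp)$ in degree $-k$, for $i<k\le m$. This complex is zero if $i\ge m$. Its contributions in degrees $\rho<0$ come from groups $H^r(\cF_d(n_i-kp))$ with $r<k\le m$. Since $i<p$, we have $kp-n_i\ge k$ unless $i$ is odd and $k=i+1$. By Lemma~\ref{bott}(d), only this last term $\Lambda^{i+1}\otimes\cO(-2)$ contributes. Now apply Lemma~\ref{bott}(c).
\end{proof}

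\begin{theorem}[Higher main theorems for odd $p$]\label{odd}
Let $p$ be odd.
\begin{itemize}
\item[(a)] We have
$$
 \cP_Q=1+t^{-1}+(\cP_{Q'}-1-t^{-1})\prod_\alpha(1+tz^\alpha)\,,
$$
where $\alpha$ runs over $\{0,\dots,p-1\}^m$ subject to $|\alpha|>2(p-1)$.
\item[(b)] If $p>2h$ or $p\ge2m-2$, then $t^h$ has the same coefficient in $\cP_{Q'}$ as in $\Psi$. In particular, $\cP_{Q'}=\Psi$ for $p\ge2m-2$.
\item[(c)] For every $h$, if $|\alpha|>(h+2)(p+1)$, then $t^hz^\alpha$ has the same coefficient in $\cP_{Q'}$ as in $\Theta/(1-t)$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows by repeated use of Proposition~\ref{transfers}.

(b) We first compute the $\partial_0$-homology in homological degrees at most $h$. Suppose that $p>2h$. A class in column $0$, or with $\rho>0$, comes from some $\Tor^B_{h'}(M_n,\F)$ with $h'\le h$. It has $d\le2h<p$ by Lemma~\ref{Mn}(c), and $i\le h$. A class with $\rho\le0$ has $d\le h$ and $i\le h+1<p$. So Lemma~\ref{bott} and Proposition~\ref{columns} apply to all these classes. They also apply to the classes of degree $h+1$ with $\rho<0$, since these have $d,i\le h+1$. If instead $p\ge2m-2$, they apply to all classes, because only the columns $i<m\le p$ contribute.

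Column $0$ contributes $\sum_r\Gamma_r$. In column $i\ge1$, the classes with $\rho\ne0$ contribute
\begin{align*}
 \varepsilon_l\,t^{2l}\,\Gamma_r&\qquad\text{for $i=l$ even and $\rho=r-l-1>0$,}\\
 \varepsilon_l\,t^{2l-3}\,\Gamma_r&\qquad\text{for $i=l-1$ odd and $\rho=r+2-l<0$.}
\end{align*}
The classes with $\rho=0$ contribute $t^{i-1}$ times the alternating sum in Proposition~\ref{columns}, minus $(-t)^\rho$ times each of the terms just listed. The total is $\Psi$. When $p>2h$, the terms of $\Psi$ with $d\ge p$ or $i\ge p$ involve only powers of $t$ above $t^h$. So the $\partial_0$-homology is given by $\Psi$ in degrees at most $h$.

It remains to show that $\partial'$ cancels none of these classes. Put $v_0=0$, and let $v_i-v_{i-1}$ be $p-1$ for odd $i$ and $1$ for even $i$. The map $\delta_i$ raises the $x$-degree by at least $v_i-v_{i-1}$. The remaining part of $\partial'$, which comes from $N_j-y_j^p$, raises it by $p-1$. Define the \emph{level} of an element of column $i$, $x$-degree $d$ and homological degree $h'$ to be $v_i+d-h'$.

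Choose a deformation retraction of $(K(B;\mathbf Y),\partial_0)$ onto its homology, with inclusion $\iota$, projection $\varpi$ and homotopy $\eta$, all preserving multidegree, column and $x$-degree. By the homological perturbation lemma, $\Tor^{Q'}(S,\F)$ is the homology of the $\partial_0$-homology under a differential $\sum_{n\ge0}\pm\varpi\partial'(\eta\partial')^n\iota$. The sum is finite in each multidegree. Each component of this differential does one of two things:
\begin{itemize}
\item it lowers the column and raises the level by at least $1$; or
\item it preserves the column and raises the level by at least $p$.
\end{itemize}

Put $\tau_0=0$, and for even $l\ge2$ put
$$
 \tau_l=l(p-2)/2+1,\qquad \tau_{l-1}=\tau_l+2-\min(l,p)\,.
$$
Then $\tau_1=p-1$ and $\tau_{l+1}=\tau_l+\max(0,p-2-l)$, so $0\le\tau_{i+1}-\tau_i<p$ for all $i$. A class in $H^r(\cF_d)$ in column $0$ has level $r$. A class in $\mathbb H(i,d,\rho)$ with $i\in\{l-1,l\}$ has level $\tau_l+\rho$. By Lemma~\ref{bott}(b) and Proposition~\ref{columns}, the classes of column $i$ have level at least $\tau_i$ in degrees up to $h+1$, and level at most $\tau_{i+1}$ in degrees up to $h$. Neither kind of component can therefore be nonzero on classes of degree at most $h+1$. This proves (b).

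(c) By Lemma~\ref{Mn}(c), $\Tor^B_{h'}(\mathbf K_{i,k},\F)$ lies in total degrees at most $n_i+4h'$. If $i+h'\le h+1$, this is at most $(h+2)(p+1)$. So for the given $\alpha$, Theorem~\ref{qis} shows that $K(B;\mathbf T)_\alpha$ has no homology in degrees $h$ and $h+1$. Hence
$$
 \Tor_h^{Q'}(S,\F)_\alpha\cong H_{h+1}(K(B;\mathbf T/\mathbf T_0))_\alpha\,.
$$
By Lemma~\ref{koszulA}, each column $i\ge1$ on the right has homology with generating function $\Theta$. The maps $\delta_i$ vanish on $A/(x,N)$, so these contributions add up to $t\Theta/(1-t)$.
\end{proof}

\begin{remark}
Setting $z=1$ in {\rm(a)} gives \eqref{total}. For example, take $p=5$ and $m=3$. Then $w=20$ and
$$
 \Psi|_{z=1}=21+92t+140t^2+89t^3+20t^4\,,
$$
so there are $302$ minimal relations and $4640$ minimal second syzygies.

A Betti number in multidegree $\alpha$ depends only on the nonzero entries of $\alpha$. So by {\rm(a)} and {\rm(c)}, for any odd $p$ the single case $m=(h+2)(p+1)$ determines the multigraded Betti numbers up to homological degree $h$ for all $m$.
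\end{remark}

\section{The degrees of the syzygies}\label{s:deg}

We return to an arbitrary group $G\subset\F$ of order $q>1$, and assume that $m\ge3$. Put $\omega=(q-1,\dots,q-1)$ and $H_k=\Tor_k^{\F[x,N]}(S,\F)$. Thus $H_k$ is the Koszul homology of $x_1,\dots,x_m$ on $A'^{\,G}$.

\begin{lemma}\label{hsop}
The space $H_k$ lies in multidegrees $\alpha\le\omega$, and it is zero for $k>m-2$. For $k\le m-2$ we have $(H_k)_\omega\cong H_k(G,\F)\ne0$.
\end{lemma}

\begin{proof}
If $\alpha_j\ge q$, multiplication by $x_j$ is a bijection onto $A'_\alpha$, and hence onto $A'^{\,G}_\alpha$. So the Koszul complex is exact in such multidegrees. The module $A'^{\,G}$ is the kernel of a map of free $\F[x]$-modules, so its projective dimension is at most $m-2$.

In multidegree $\omega$, the Koszul complex of $x$ on $A'$ resolves the trivial module. Its terms of homological degree less than $m$ are $\F G$-free. On free modules, $\tr$ identifies coinvariants with invariants. This gives the last assertion.
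\end{proof}

\begin{lemma}\label{theta}
The invariant $\theta=\tr(y^\omega)$ does not lie in $S_+^2$.
\end{lemma}

\begin{proof}
Write $\eta_k$ for the complete symmetric polynomial of degree $k$. Since $\binom{q-1}{b}=(-1)^b$ in $\F$, the component of $\theta$ of lowest $x$-degree is a nonzero multiple of
$$
 \theta_0=y^\omega\,\eta_{q-1}(x_1/y_1,\dots,x_m/y_m)\,.
$$
As $A_\omega$ is free, $S_\omega=\tr(A_\omega)$. So the part of $x$-degree at most $q-1$ of any element of $S_\omega$ is a multiple of $\theta_0$. If $\theta\in S_+^2$, then some product of two multihomogeneous invariants of positive degree has lowest component $\theta_0$. In that case $\theta_0$ is reducible.

No $y_j$ divides $\theta_0$, so it suffices to prove that $\eta_{q-1}(x_1,\dots,x_m)$ is irreducible. We have
$$
 \eta_{q-1}(1+a,1+b,1,0,\dots,0)=\sum_{k=0}^{q-1}\binom{q+1}{k+2}\eta_k(a,b)=\eta_{q-2}(a,b)+\eta_{q-1}(a,b)\,.
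$$
The last expression is a sum of coprime forms of consecutive degrees, so it is irreducible. It still has degree $q-1$, and the lemma follows.
\end{proof}

\begin{theorem}\label{degrees}
Let $Q$ be the polynomial ring on a minimal generating set $x,N,f_1,\dots,f_c$ of $S$, where $f_i$ has degree $d_i$ and $d_1\ge\dots\ge d_c$. Then $d_1=m(q-1)$, and the minimal free resolution of $S$ has length $c+m-2$. For $1\le h\le c+m-2$, the largest degree in which $\Tor_h^Q(S,\F)$ is nonzero is
$$
 m(q-1)+d_1+\dots+d_{\min(h,c)}\,.
$$
\end{theorem}

\begin{proof}
The $f_i$ are nonzero in $H_0$. By Lemmas~\ref{hsop} and~\ref{theta}, we have $d_1=m(q-1)$ and may take $f_1=\theta$. Let $e_1,\dots,e_c$ be the Koszul variables for the $f_i$, and let $W$ be their span. There is a spectral sequence
$$
 \textstyle\bigwedge^aW\otimes H_k\ \Longrightarrow\ \Tor^Q_{a+k}(S,\F)\,.
$$
With Lemma~\ref{hsop}, it gives the upper bounds on both the length and the degrees.

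In degree $m(q-1)+d_1+\dots+d_c$, the only terms are $\bigwedge^cW\otimes(H_k)_\omega$. No differential joins two of these. So the bound is attained for $c\le h\le c+m-2$.

Now let $1\le h<c$. By Lemma~\ref{koszulA}, there is a homogeneous cycle $\xi\in K(Q;A)$ with image $y^\omega\otimes e_1\wedge\dots\wedge e_h$. Then $\tr(\xi)$ is a cycle in $K(Q;S)$ of the required degree. Its coefficient of $e_1\wedge\dots\wedge e_h$ is congruent to $f_1$ modulo $S_+^2$. In any boundary, that coefficient lies in the ideal generated by $x,N,f_{h+1},\dots,f_c$. Since the generating set is minimal, $\tr(\xi)$ is not a boundary.
\end{proof}

\end{document}
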